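\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{proposition}[definition]{Proposition:}
{\theorembodyfont{\rmfamily} \newtheorem{example}[definition]{Example:}}

\newenvironment{proof}[1][]
  {\par\noindent{\bf Proof#1:} }
  {\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{A Short Proof of the Topological Classification of Real Projective Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
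\maketitle

\begin{abstract}
Ayala and Kawan proved that two real endomorphisms induce topologically conjugate flows on projective space exactly when their Jordan forms agree after an order-preserving change of the real parts of the eigenvalues. We give a short, self-contained proof. The points at which a projective flow depends sensitively on the initial value form a projective subspace, and restriction to this subspace shortens each of the fastest growing Jordan blocks by one. A single induction on the dimension then recovers the whole invariant. Beyond linear algebra and elementary analysis, the proof uses only the topological invariance of the dimension of a manifold.
\end{abstract}

\begin{center}
{\small{\bf Keywords:} Projective Flows; Topological Conjugacy; Jordan Form; Sensitive Points}
\end{center}

\section{Introduction}\label{sec_intro}

How much of the Jordan form of a matrix survives a continuous change of coordinates is a classical question. For linear maps it was studied by Kuiper and Robbin \cite{KRo}, and the examples of Cappell and Shaneson \cite{CSh} show that it is delicate even for maps of finite order. For linear flows it was settled by Kuiper \cite{Ku1} and Ladis \cite{Lad}. Elementary treatments of their result were later given by He \cite{He} and by Berger and Wynne \cite{BWy}.

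The same question can be asked for the induced systems on projective space. Kuiper \cite{Ku2} treated discrete time. Building on his ideas, Ayala and Kawan \cite{AKa} obtained the complete answer for flows: endomorphisms $A$ and $B$ of a finite-dimensional real vector space induce topologically conjugate projective flows if and only if, each in a suitable basis,
\begin{equation}\label{eq_form}
\begin{split}
  A &= (\lambda_1\id+\sigma_1)\oplus\cdots\oplus(\lambda_k\id+\sigma_k),\qquad \lambda_1>\cdots>\lambda_k,\\
  B &= (\mu_1\id+\sigma_1)\oplus\cdots\oplus(\mu_k\id+\sigma_k),\qquad \mu_1>\cdots>\mu_k,
\end{split}
\end{equation}
where the $\lambda_j,\mu_j$ are real and the spectrum of each $\sigma_j$ lies in $\rmi\R$. Theirs is the only earlier proof known to us. To show that \eqref{eq_form} is necessary, it separates the real parts by the finest Morse decomposition, lifts the conjugacy to the sphere, and applies the Kuiper--Ladis theorem on the recurrent set. It then computes the dimensions of the stable manifolds, solves the resulting equations for the block sizes, and finally matches sizes with eigenvalues.

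We replace this chain of arguments by one induction. After rescaling and removing a rotation, $\rme^{At}$ converges to a nonzero endomorphism $Q$ as $t\to\infty$. In projective space, the kernel of $Q$ is the set of sensitive points, and the image of $Q$ is the union of the $\omega$-limit sets of all other points. A conjugacy therefore respects both. The induction hypothesis applies to the kernel. On the image the flow is isometric, and its eigenvalues can be read off from fixed point sets. These data determine the $\sigma_j$. In particular, exponential and polynomial growth need no separate treatment, and each block size is found together with its eigenvalue.

Several ingredients have earlier sources. Singular limits of projective maps are a classical device, associated with Myrberg and Furstenberg. Cano, Loeza and Ucan-Puc \cite[Section 2]{CLU} use their kernels to compute the equicontinuity region of a complex projective transformation. Proposition \ref{prop_sensitive}(a) is a real, forward-time version of that computation, for which we give a direct proof. The count in Proposition \ref{prop_freq} is a projective form of the one in He \cite[Section 5]{He}. For linear flows, block sizes are found in \cite{Ku1,He,BWy} by iterating other constructions of invariant subspaces. Our contribution is the observation that induction along the sensitive set yields the entire projective classification. For sufficiency we keep the fundamental domain conjugacy of \cite{Ku2,AKa}. We use it only to \emph{widen} gaps between real parts, and then its continuity requires no growth estimates.

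Section \ref{sec_prelim} fixes the notation. The conjugacies are constructed in Section \ref{sec_constr}. Section \ref{sec_inv} describes the kernel and the image of $Q$, algebraically and dynamically, and Section \ref{sec_main} carries out the induction.

\section{Preliminaries}\label{sec_prelim}

All vector spaces are real and finite-dimensional. We write $\P x$ for the line spanned by $x\neq0$ and $\P V$ for the projective space of $V$, which is empty if $V=\{0\}$. The \emph{projective flow} of $A\in\End(V)$ is
\begin{equation*}
  \psi_A^t(\P x)=\P\rme^{At}x,\qquad t\in\R.
\end{equation*}
It does not change when a real multiple of $\id$ is added to $A$. For $B\in\End(V')$, a \emph{topological conjugacy} from $\psi_A$ to $\psi_B$ is a homeomorphism $h:\P V\to\P V'$ with $h\circ\psi_A^t=\psi_B^t\circ h$ for all $t$. We write $A\cong_\P B$ if there is one. This is an equivalence relation, and it holds for similar endomorphisms.

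Eigenvalues and Jordan blocks always refer to the complexification. Let $\lambda_1>\cdots>\lambda_k$ be the real parts of the eigenvalues of $A$. Grouping the generalized eigenspaces by real part gives an invariant decomposition $V=V_1\oplus\cdots\oplus V_k$ with $A|_{V_j}=\lambda_j\id+\sigma_j$, where $\sigma_j$ has spectrum in $\rmi\R$.

\begin{definition}
The \emph{type} of $A$ is the list $(J_1,\ldots,J_k)$, where the multiset $J_j$ contains one pair $(s,\nu)$ for each Jordan block of $A$ of size $s$ with eigenvalue $\lambda_j+\rmi\nu$. For $V=\{0\}$ the list is empty.
\end{definition}

Real endomorphisms with the same complex Jordan form are similar over $\R$. Hence $A$ and $B$ can be written as in \eqref{eq_form} if and only if they have the same type.

We will use Brouwer's theorem that nonempty open subsets of $\R^a$ and $\R^b$ can be homeomorphic only if $a=b$; see \cite[Theorem 2.26]{Hat}. Thus homeomorphisms preserve the dimension of a nonempty connected manifold.

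\section{Construction of the Conjugacies}\label{sec_constr}

The aim of this section is the sufficiency of \eqref{eq_form}.

\begin{theorem}\label{thm_suff}
If $A$ and $B$ have the same type, then $A\cong_\P B$.
\end{theorem}

It is enough to know that a single spectral gap can be widened.

\begin{lemma}\label{lem_gap}
Let $A=A_W\oplus A_Z$ on $V=W\oplus Z$, where $W,Z\neq\{0\}$ and every eigenvalue of $A_W$ has larger real part than every eigenvalue of $A_Z$. Let $\gamma\geq0$ and $B=(A_W+\gamma\id)\oplus A_Z$. Then $A\cong_\P B$.
\end{lemma}

\begin{proof}[ of Theorem \ref{thm_suff}]
After a linear change of coordinates, \eqref{eq_form} holds in a common basis. With the $\sigma_j$ fixed, $\psi_A$ depends only on the gaps $\lambda_j-\lambda_{j+1}$, $1\leq j<k$. By Lemma \ref{lem_gap} with $W=V_1\oplus\cdots\oplus V_j$ and $Z=V_{j+1}\oplus\cdots\oplus V_k$, increasing the $j$-th gap while keeping the others preserves the conjugacy class. So $\psi_A$ and $\psi_B$ are both conjugate to the flow with the gaps $\max\{\lambda_j-\lambda_{j+1},\mu_j-\mu_{j+1}\}$.
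\end{proof}

\begin{proof}[ of Lemma \ref{lem_gap}]
Throughout, $w\in W$ and $z\in Z$. Let $X:=\P V\setminus(\P W\cup\P Z)$, an open set invariant under both flows.

\emph{Step 1: A common cross-section.} Adding the same multiple of $\id$ to $A$ and $B$, we may assume that the eigenvalues of $A_W$ have positive real parts and those of $A_Z$ negative real parts. Starting from any Euclidean norm $\|\cdot\|$, define the usual Lyapunov norms on $W$ and $Z$ by
\begin{equation*}
  |w|^2:=\int_{-\infty}^0\|\rme^{As}w\|^2\,ds,\qquad |z|^2:=\int_0^\infty\|\rme^{As}z\|^2\,ds.
\end{equation*}
Then $|\rme^{At}w|^2$ and $|\rme^{At}z|^2$ are the same integrals over $(-\infty,t]$ and $[t,\infty)$. So for $w,z\neq0$ the ratio $|\rme^{At}w|/|\rme^{At}z|$ increases continuously and strictly from $0$ to $\infty$ as $t$ runs through $\R$. The ratio for $B$ is $\rme^{\gamma t}$ times this one and has the same property, since $\gamma\geq0$. Consequently, under either flow, each point of $X$ visits
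\begin{equation*}
  D:=\{\P(w+z)\in X\ :\ |w|=|z|\}
\end{equation*}
at exactly one time.

\emph{Step 2: The conjugating map.} By Step 1, each $p\in X$ is uniquely of the form $\psi_A^{\tau(p)}(q)$ with $\tau(p)\in\R$ and $q\in D$, and $h(p):=\psi_B^{\tau(p)}(q)$ defines a bijection of $X$ with $h\circ\psi_A^t=\psi_B^t\circ h$. On $\P W\cup\P Z$ the two flows agree, and we extend $h$ by the identity. For $p=\P(w+z)\in X$ we have
\begin{equation}\label{eq_h}
  h(p)=\P\,\rme^{B\tau(p)}\rme^{-A\tau(p)}(w+z)=\P\bigl(\rme^{\gamma\tau(p)}w+z\bigr).
\end{equation}

\emph{Step 3: Continuity.} The monotonicity in Step 1 gives
\begin{equation}\label{eq_tau}
  \tau(p)>t\quad\Longleftrightarrow\quad|\rme^{-At}w|>|\rme^{-At}z|,
\end{equation}
and likewise with both inequalities reversed. Thus the sets $\{\tau>t\}$ and $\{\tau<t\}$ are open, so $\tau$ and $h$ are continuous on $X$.

It remains to consider points $p_n=\P(w_n+z_n)\in X$ converging to some $p\notin X$. If $p=\P w$, choose the representatives so that $w_n\to w$ and $z_n\to0$. By \eqref{eq_tau}, $\tau(p_n)>0$ for large $n$. Then $\rme^{-\gamma\tau(p_n)}\leq1$, and \eqref{eq_h} gives
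\begin{equation*}
  h(p_n)=\P\bigl(w_n+\rme^{-\gamma\tau(p_n)}z_n\bigr)\to p.
\end{equation*}
If $p=\P z$, take $w_n\to0$ and $z_n\to z$. Now $\tau(p_n)<0$ for large $n$, so $\rme^{\gamma\tau(p_n)}\leq1$ and again $h(p_n)\to p$. Hence $h$ is a continuous bijection of the compact Hausdorff space $\P V$, and therefore a homeomorphism.
\end{proof}

\section{Dynamical Invariants}\label{sec_inv}

We attach two invariant subspaces to an endomorphism $A$ of $V\neq\{0\}$ and show that they determine its type. Then we recover them from the flow.

\subsection{The Leading Jordan Blocks}

Let $m$ be the largest size of a Jordan block of $A|_{V_1}$. We call the blocks of $A|_{V_1}$ of this size \emph{leading}. The real Jordan form gives $\sigma_1\oplus\cdots\oplus\sigma_k=S+N$, where $S$ and $N$ commute and preserve each $V_j$, $N$ is nilpotent, and $S$ is skew-symmetric for the inner product that makes a real Jordan basis orthonormal. We use this inner product from now on. For $t>0$ put
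\begin{equation*}
  T_t:=t^{1-m}\rme^{-\lambda_1t}\rme^{-St}\rme^{At},\qquad\mbox{so that}\qquad \psi_A^t(\P x)=\P\,\rme^{St}T_tx.
\end{equation*}
On $V_j$ we have $T_t=t^{1-m}\rme^{(\lambda_j-\lambda_1)t}\rme^{Nt}$. Here $\rme^{Nt}$ is a polynomial in $t$, of degree $m-1$ on $V_1$. Therefore
\begin{equation}\label{eq_limit}
  \lim_{t\to\infty}T_t=Q:=\begin{cases}N^{m-1}/(m-1)!&\mbox{on }V_1,\\ 0&\mbox{on }V_2\oplus\cdots\oplus V_k.\end{cases}
\end{equation}
Define
\begin{equation*}
  K=K_A:=\ker Q,\qquad L=L_A:=\im Q.
\end{equation*}
Both subspaces are invariant under $A$ and $S$, which commute with $Q$. Since $Q\neq0$, we have $K\neq V$ and $L\neq\{0\}$. Since $L\subset V_1$ and $NQ=0$, we have $A|_L=\lambda_1\id+S|_L$. Let $F_A$ be the multiset of the imaginary parts of the eigenvalues of $S|_L$.

\begin{lemma}\label{lem_type}
The type of $A$ is determined by the type of $A|_K$, the multiset $F_A$, and whether or not $L\subset K$.
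\end{lemma}

\begin{proof}
Take a complex Jordan basis, with each block ordered so that its eigenvector comes first. Then $Q$ sends the last vector of each leading block to a nonzero multiple of the first, and annihilates all other basis vectors. So, after complexification, $L$ is spanned by the first vectors of the leading blocks, and $K$ by all basis vectors except the last vectors of the leading blocks. It follows that the leading blocks correspond to the pairs $(m,\nu)$ with $\nu\in F_A$, that $A|_K$ arises from $A$ by shortening each of them by one, and that $L\subset K$ if and only if $m>1$.

If $L\not\subset K$, then $m=1$ and $K=V_2\oplus\cdots\oplus V_k$. The type of $A$ is obtained by placing the multiset $\{(1,\nu):\nu\in F_A\}$ in front of the type of $A|_K$.

If $L\subset K$, then $A|_K$ has a type $(J_1',J_2,\ldots,J_k)$, and the largest size occurring in $J_1'$ is $m-1$. This determines $m$. We recover $J_1$ from $J_1'$ by changing one pair $(m-1,\nu)$ into $(m,\nu)$ for each $\nu\in F_A$, counted with multiplicity.
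\end{proof}

\subsection{The Sensitive Set}

\begin{definition}
Let $\psi$ be a flow on a compact metrizable space. A point $p$ is \emph{sensitive} if there are sequences $p_n\to p$, $q_n\to p$ and $t_n\to\infty$ such that $\psi^{t_n}(p_n)$ and $\psi^{t_n}(q_n)$ converge to different points. The set $\omega(p)$ consists of all limits of sequences $\psi^{t_n}(p)$ with $t_n\to\infty$.
\end{definition}

Both notions involve only the flow and convergence of sequences, so topological conjugacies preserve them.

\begin{proposition}\label{prop_sensitive}
For the flow $\psi_A$ the following hold:
\begin{enumerate}
\item[(a)] $\P K$ is the set of sensitive points.
\item[(b)] $\P L$ is the union of the sets $\omega(p)$ with $p\in\P V\setminus\P K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $\rme^{St}$ are orthogonal and preserve $L$. Hence every sequence $t_n\to\infty$ has a subsequence along which $\rme^{St_n}$ converges to an orthogonal map $R$ with $RL=L$. Along this subsequence, \eqref{eq_limit} gives
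\begin{equation}\label{eq_conv}
  \psi_A^{t_n}(\P x_n)=\P\,\rme^{St_n}T_{t_n}x_n\to\P RQx\qquad\mbox{whenever }x_n\to x\notin K.
\end{equation}
The limit does not depend on the sequence $(x_n)$ approaching $x$, so no point outside $\P K$ is sensitive. The limit lies in $\P L$, so $\omega(\P x)\subset\P L$ for $x\notin K$. If we fix one such subsequence and let $x\notin K$ vary, the point $\P RQx\in\omega(\P x)$ runs through all of $\P L$, because $\im RQ=L$. This proves (b) and one half of (a).

Now let $0\neq x\in K$ and choose $y\notin K$. By \eqref{eq_limit},
\begin{equation*}
  \ep_n:=\frac{\|\rme^{An}x\|}{\|\rme^{An}y\|}=\frac{\|T_nx\|}{\|T_ny\|}\to\frac{\|Qx\|}{\|Qy\|}=0,
\end{equation*}
so both sequences $\P(x\pm\ep_ny)$ tend to $\P x$. The vectors $\rme^{An}x$ and $\ep_n\rme^{An}y$ are linearly independent and have the same length. Their sum and difference are therefore nonzero and orthogonal. In other words, the two lines $\psi_A^n(\P(x\pm\ep_ny))$ are perpendicular for every $n$. Along a subsequence they converge to two perpendicular lines, so $\P x$ is sensitive.
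\end{proof}

\begin{example}
Let $A,B\in\End(\R^6)$ have spectrum $\{\pm\rmi,\pm2\rmi\}$. Suppose that $A$ has blocks of size two at $\pm\rmi$ and of size one at $\pm2\rmi$, and that for $B$ the sizes are exchanged. The eigenvalues, their geometric multiplicities and the lists of block sizes all agree. However, $\P L_A$ and $\P L_B$ are periodic orbits of least periods $\pi$ and $\pi/2$. By Proposition \ref{prop_sensitive}, the flows are not conjugate.
\end{example}

\subsection{Frequencies}

On $\P L$, the flow $\psi_A$ is the projective flow of the skew-symmetric map $S|_L$. The next result shows that this flow determines $F_A$.

\begin{proposition}\label{prop_freq}
Let $S$ and $S'$ be skew-symmetric endomorphisms of Euclidean spaces with $S\cong_\P S'$. Then $S$ and $S'$ have the same eigenvalues with the same multiplicities.
\end{proposition}

\begin{proof}
For $\nu\in\R$, let $g(\nu)$ and $g'(\nu)$ be the multiplicities of $\rmi\nu$ as an eigenvalue of $S$ and $S'$. Since $\rme^{St}$ is orthogonal, the fixed point set of $\psi_S^t$ is the disjoint union of the projective subspaces $\P\ker(\rme^{St}-\id)$ and $\P\ker(\rme^{St}+\id)$. Each is empty or a compact connected manifold. The sum of $1+\dim C$ over the components $C$ of the fixed point set is thus a conjugacy invariant, and it equals
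\begin{equation*}
  \dim\ker(\rme^{St}-\id)+\dim\ker(\rme^{St}+\id)=\dim\ker(\rme^{2St}-\id).
\end{equation*}
For $t=\pi/\nu$ this number is $\sum_{l\in\Z}g(l\nu)$, as one sees by diagonalizing $S$ over $\mathbb{C}$. Hence the even, finitely supported function $f:=g-g'$ satisfies
\begin{equation*}
  f(0)+2\sum_{l\geq1}f(l\nu)=0\qquad\mbox{for all }\nu>0.
\end{equation*}
Taking $\nu$ large gives $f(0)=0$. If $f$ were not identically zero, the largest $\nu$ with $f(\nu)\neq0$ would be positive and would violate this identity.
\end{proof}

\section{The Classification Theorem}\label{sec_main}

We now obtain the theorem of Ayala and Kawan. For the sake of the induction, we let the two endomorphisms act on possibly different spaces.

\begin{theorem}
Let $V$ and $V'$ be finite-dimensional real vector spaces, $A\in\End(V)$ and $B\in\End(V')$. The projective flows $\psi_A$ and $\psi_B$ are topologically conjugate if and only if $A$ and $B$ have the same type, that is, if and only if they take the form \eqref{eq_form} in suitable bases.
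\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm_suff}. We prove necessity by induction on $\dim V$. Let $h$ be a conjugacy from $\psi_A$ to $\psi_B$. If one of $V,V'$ is zero, then so is the other, and both types are empty. Otherwise, Proposition \ref{prop_sensitive} gives
\begin{equation*}
  h(\P K_A)=\P K_B\qquad\mbox{and}\qquad h(\P L_A)=\P L_B.
\end{equation*}
By the first equality, $A|_{K_A}\cong_\P B|_{K_B}$. Since $\dim K_A<\dim V$, these restrictions have the same type. By the second equality and Proposition \ref{prop_freq}, $F_A=F_B$. By both together, $L_A\subset K_A$ if and only if $L_B\subset K_B$. Lemma \ref{lem_type} now shows that $A$ and $B$ have the same type.
\end{proof}

\end{document}
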